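\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G_n^k}
\newcommand{\D}{\mathcal D}
\newcommand{\Hm}{\mathcal H}
\newcommand{\B}{\mathbf B}
\newcommand{\loc}{\mathrm{loc}}

\title[Tangent discs and local Lipschitz Killing curvatures]{Tangent discs and the continuity of local Lipschitz Killing curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen and Valette showed that, in a polynomially bounded o-minimal structure, the local Lipschitz Killing curvatures of a closed definable set vary continuously on each stratum of a Whitney stratification. We give a short proof of this theorem. The method also yields H\"older continuity, and recovers their Lipschitz estimate under condition (w).
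\end{abstract}

\maketitle

\section{Introduction}

Write $\B(y,r)$ for the closed ball of $\R^n$ with center $y$ and radius $r$, $\Hm^d$ for Hausdorff measure, and $\mu_d$ for the volume of the unit ball of $\R^d$. The density
$$\Theta_d(A,y)=\lim_{r\to0}\frac{\Hm^d(A\cap\B(y,r))}{\mu_dr^d}$$
compares a $d$-dimensional set $A$, near $y$, with a $d$-plane. Kurdyka and Raby \cite{kr} showed that this limit exists when $A$ is subanalytic. Its continuity along strata was obtained by Comte \cite{comte} under condition (w), and then by Valette \cite{valette} under Whitney's condition (b), as Trotman had conjectured.

The density belongs to a sequence of invariants studied by Bernig and Br\"ocker \cite{bb}. For a compact definable set $X\subset\R^n$ and $0\le k\le n$, put
\begin{equation}\label{eq_LK}
\Lambda_k(X)=c(n,k)\int_{\G}\int_{P}\chi\bigl(X\cap\pi_P^{-1}(q)\bigr)\,d\Hm^k(q)\,dP .
\end{equation}
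Here $dP$ is the invariant probability measure on the Grassmannian $\G$, $\pi_P$ is the orthogonal projection onto $P$, $\chi$ is the Euler characteristic, and $c(n,k)>0$ is a normalizing constant whose value will play no role. The \textbf{local Lipschitz Killing curvatures} of a closed definable set $A$ at $y\in A$ are
\begin{equation}\label{eq_loc}
\Lambda_k^{\loc}(A,y)=\lim_{r\to0}\frac{\Lambda_k(A\cap\B(y,r))}{\mu_kr^k}.
\end{equation}
Comte and Merle \cite{cm} established their continuity along (w)-regular subanalytic strata. Nguyen and Valette \cite{nv} proved that (b) is enough in every polynomially bounded o-minimal structure, and that (w) makes these functions locally Lipschitz in every o-minimal structure. By an example of Trotman and Valette \cite{tv}, the first of these two statements needs polynomial boundedness.

The proof in \cite{nv}, which builds on \cite{valette}, compares the germs of $A$ at two points of a stratum. It reduces the problem to a curve in the stratum, where (b) is improved to Kuo's ratio test and then to an estimate of Orro and Trotman. It next constructs homeomorphisms and retractions with controlled displacement. Finally, it compares the homology of thickened fibres outside a tube of small volume. General comparison theorems in the spirit of the last step are now available \cite{cc}, but they take maps of small displacement as their input.

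We prove the theorem of Nguyen and Valette without any of these steps, by showing that \emph{the limit \eqref{eq_loc} is locally uniform on each stratum}. Up to a constant, the quotient in \eqref{eq_loc} is the mean of $\chi(A\cap(y+rD))$ over the slices $D$ of codimension $k$ of the unit ball. Fix $y$ and let the radius shrink. The Euler characteristic can change only at a radius $\rho(D)$ for which the disc is tangent to a stratum. One differentiation gives $\|d\log\rho\|\ge 1/(2\beta)$, where $\beta$ measures the angle between secants and tangent spaces, which is small by (b). In a polynomially bounded structure, a logarithmic derivative can be this large only on a set of measure $O(\beta)$. So most discs shrink to $y$ without any tangency. Apart from basic o-minimality, the only tool is Thom's first isotopy lemma in its usual qualitative form.

Several ingredients have precedents. Generic plane sections and discriminants are central to \cite{comte,cm}; see \cite{dg} for related work at infinity. Lemma \ref{lem_size}(i) is a version in measure of a known bound on logarithmic derivatives (compare \cite[Corollary 2.2.2]{hy}), which we deduce directly from the definition of polynomial boundedness. In Lemma \ref{lem_diff} we differentiate a definable choice of critical points, as in the usual proof of the definable Sard theorem. A related computation along an arc underlies Kuo's passage from (b) to the ratio test; see \cite[Proposition 3.1]{tv}.

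Section 2 fixes the notation and states the standard facts that we use. Section 3 contains three lemmas. In Section 4 we derive the key estimate (Proposition \ref{pro_key}) and the main theorem (Theorem \ref{thm_main}). The last subsection, on which the main theorem does not depend, treats condition (w) and H\"older continuity.

\section{Definable stratifications}

\subsection{O-minimal structures}
Let $\D$ be an o-minimal structure on $(\R,+,\cdot)$. Its sets and maps are called \textbf{definable}, or $\D$-sets and $\D$-maps. One calls $\D$ \textbf{polynomially bounded} when each definable function $g:(0,\infty)\to\R$ satisfies $g(L)=O(L^j)$ at infinity for some $j$. The following facts hold in every o-minimal structure \cite[Chapters 3, 4, 6 and 7]{dries}.

\begin{enumerate}
\item \emph{Cell decomposition.} Suppose that a $\D$-set $Z\subset\R^k$ is partitioned into finitely many $\D$-sets and that $f$ is a $\D$-map on $Z$. Then $\Hm^k$-almost every point of $Z$ has a neighborhood in $\R^k$ which lies in one piece and on which $f$ is $C^1$.
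\item \emph{Uniform finiteness.} In a definable family of sets, the number of connected components is bounded. In a definable family of compact sets, $\chi$ is a definable function of the parameter with finitely many values.
\item \emph{Definable choice.} For a definable family of nonempty sets $E_t$, there is a $\D$-map $t\mapsto e(t)\in E_t$.
\end{enumerate}

\subsection{Stratifications}
Throughout, $A\subset\R^n$ is a closed $\D$-set. A \textbf{stratification} $\Sigma$ of $A$ is a finite partition of $A$ into definable $C^1$ submanifolds, the strata. We do not need connectedness of the strata or the frontier condition. For $x\in A$, let $T_x$ be the tangent space at $x$ of the stratum through $x$, and let $N_x$ be the set of unit vectors orthogonal to $T_x$. For $y\in A$ and $r>0$, put
$$
\alpha(y,r)=\sup|\langle\xi,w\rangle|,\qquad
\beta(y,r)=\sup\frac{|\langle\xi,x-y\rangle|}{\|x-y\|}.
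$$
The suprema are taken over $x\in A$ with $0<\|x-y\|\le r$, $\xi\in N_x$, and unit vectors $w\in T_y$, with $\sup\emptyset=0$. These are variants of Hironaka's functions (see \cite[Section 2]{tv}). They are definable, at most $1$, and nondecreasing in $r$. For $K\subset A$, let $\alpha_K(r)$ and $\beta_K(r)$ be their suprema over $y\in K$.

\textbf{Whitney condition (b)} requires the following of each stratum $Y$. If $x_i\in A$ and $y_i\in Y$ tend to the same point of $Y$, with $x_i\ne y_i$, then the angle between $x_i-y_i$ and $T_{x_i}$ tends to $0$. (For $x_i\in Y$ this is automatic, since $Y$ is $C^1$.) By compactness, this amounts to
\begin{equation}\label{eq_b}
\lim_{r\to0}\beta_K(r)=0\quad\text{for every compact subset $K$ of a stratum.}
\end{equation}
We then call $\Sigma$ a Whitney stratification. Condition (b) implies Whitney's condition (a) \cite[Proposition 2.4]{mather}, which says that $\{(x,\xi):x\in A,\ \xi\in N_x\}$ is closed.

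\textbf{Kuo-Verdier condition (w)}, for which we take the strata to be $C^2$ as usual, requires a bound $d(w,T_x)\le C\|x-y\|$ near each point of each stratum $Y$, for $x\in A$, $y\in Y$ and unit vectors $w\in T_y$. (For $x\in Y$ this is automatic, since $Y$ is $C^2$.) It amounts to
\begin{equation}\label{eq_w}
\alpha_K(r)=O(r)\quad\text{for every compact subset $K$ of a stratum.}
\end{equation}
For definable stratifications, (w) implies (b) \cite[Proposition 1.10]{loi}.

\begin{thm}[Thom's first isotopy lemma]\label{thm_thom}
Let $\Omega\subset\R^m$ be an open $\D$-set and let $W$ be a closed $\D$-subset of $\Omega\times\R^n$ with a Whitney stratification. If the projection $W\to\Omega$ is proper and is a submersion on each stratum, then it is a locally trivial topological fibration.
\end{thm}

See \cite[Proposition 11.1]{mather} and \cite[Chapter II, (5.2)]{gwpl} for the classical statement, and \cite[Theorem II.6.1]{shiota} for definable strata that are only $C^1$.

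\section{Preliminary results on $\D$-sets}

From now on $\Sigma$ is a Whitney stratification of $A$ and $1\le k\le n$. The first lemma is the only place where the proof of the main theorem uses polynomial boundedness. Its part (ii) is needed only in Section \ref{sec_w}.

\begin{lem}\label{lem_size}
Let $f_t:Z_t\to\R$ be a definable family of functions, with $Z_t\subset[-1,1]^k$. Let $U_t$ be the set of interior points of $Z_t$ near which $f_t$ is $C^1$. The following bounds hold with $C$ independent of $t$ and of $\varepsilon\ge0$.
\begin{enumerate}
\item[(i)] If $\D$ is polynomially bounded and all the $f_t$ are positive, then
$$\Hm^k\{p\in U_t: f_t(p)\le\varepsilon\|df_t(p)\|\}\le C\varepsilon .$$
\item[(ii)] If all the $f_t$ take their values in $[0,1]$, then
$$\Hm^k\{p\in U_t: 1\le\varepsilon\|df_t(p)\|\}\le C\varepsilon .$$
\end{enumerate}
\end{lem}

\begin{proof}
Both sets are empty for $\varepsilon=0$, so let $\varepsilon>0$. Since $\|df_t\|\le k\max_i|\partial_if_t|$, Fubini's theorem reduces us to $k=1$, the other coordinates becoming parameters. The set $E_{t,\varepsilon}$ to be measured is then a union of a bounded number of intervals and points. It therefore suffices to find $L>0$ such that no $E_{t,\varepsilon}$ contains a closed interval of length $L\varepsilon$.

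(i) Suppose that for every $L>0$ there is a triple $(t,\varepsilon,I)$, where $I\subset E_{t,\varepsilon}$ is a closed interval of length $L\varepsilon$. On $I$ we have $|(\log f_t)'|\ge1/\varepsilon$, so the mean value theorem gives
$$\frac{\max_If_t}{\min_If_t}\ge e^L .$$
Let $g(L)$ be the infimum of the left-hand side over all such triples. Then $g$ is a finite definable function with $g(L)\ge e^L$, which contradicts polynomial boundedness.

(ii) By the mean value theorem, $L=2$ works.
\end{proof}

For $P\in\G$, let $B_P$ be the open unit ball of $P$. To $p\in B_P$ we attach the closed disc
$$D=D_{P,p}=\{v\in\R^n:\ \|v\|\le1,\ \pi_P(v)=p\}.$$
It has two strata, $D\cap\{\|v\|<1\}$ and $D\cap\{\|v\|=1\}$, the second being empty when $k=n$. Their normal spaces at $v$ are $P$ and $P+\R v$ respectively.

Let $y\in\R^n$, $r>0$ and $v\in D$, and suppose that $x=y+rv\in A$. We say that $y+rD$ is \textbf{tangent} to $\Sigma$ at $x$ if the strata of $A$ and of $y+rD$ through $x$ are not transverse at $x$. Equivalently, there is a vector
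\begin{equation}\label{eq_tan}
\xi=u+\lambda v\in N_x,\qquad\text{with } u\in P,\quad \lambda\in\R,\quad \lambda(1-\|v\|)=0 .
\end{equation}
This condition is definable in all the variables.

\begin{lem}\label{lem_const}
Fix $D=D_{P,p}$. The set $\Omega$ of pairs $(y,r)\in\R^n\times(0,\infty)$ for which $y+rD$ is nowhere tangent to $\Sigma$ is open, and $\chi(A\cap(y+rD))$ is locally constant on $\Omega$.
\end{lem}

\begin{proof}
In \eqref{eq_tan} we have $|\lambda|\sqrt{1-\|p\|^2}=d(\xi,P)\le1$, so $(v,u,\lambda)$ stays in a compact set. By condition (a) we may pass to the limit in \eqref{eq_tan}. Hence $\Omega$ is open.

The set $M=\{(y,r,y+rv):(y,r)\in\Omega,\ v\in D\}$ is a smooth manifold with boundary. By the definition of $\Omega$, its interior and its boundary are transverse to the strata of $\Omega\times A$. The intersections of strata thus form a Whitney stratification of $W=M\cap(\Omega\times A)$. (Indeed, by (a) the limits of the two tangent spaces remain transverse. So their intersection, which contains the limit secant, is the limit of the intersections.)

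The projection $W\to\Omega$ is proper, with fibres $A\cap(y+rD)$. It is a submersion on each stratum: given $(\dot y,\dot r)$ and a point $x=y+rv$ of the fibre, transversality provides $\dot v$ tangent to the stratum of $D$ through $v$ such that $\dot y+\dot rv+r\dot v\in T_x$. Now apply Theorem \ref{thm_thom}.
\end{proof}

The next lemma says that a disc can stay tangent, as $p$ varies, only if $y$ or the radius varies quickly. For the main theorem we use it with $y$ constant.

\begin{lem}\label{lem_diff}
Fix $P\in\G$, a stratum $Y$ and a $\D$-set $Z\subset B_P$. Let $y:Z\to Y$ and $\rho:Z\to(0,\infty)$ be $\D$-maps. Suppose that, for all $p\in Z$, the disc $y(p)+\rho(p)D_{P,p}$ is tangent to $\Sigma$ and $\beta(y(p),\rho(p))\le\frac12$. Then almost everywhere on $Z$,
$$\rho\le2\alpha(y,\rho)\,\|dy\|+2\beta(y,\rho)\,\|d\rho\| .$$
\end{lem}

\begin{proof}
Choose $v(p)\in D_{P,p}$ definably so that $x(p)=y(p)+\rho(p)v(p)$ is a point of tangency. Almost every $p\in Z$ has a neighborhood in $P$ on which $y,\rho,v$ are defined and $C^1$, and on which $x$ stays in one stratum. Fix such a $p$, and take $\xi=u+\lambda v$ as in \eqref{eq_tan} at $x(p)$. Note that $|\langle\xi,v\rangle|\le\beta(y,\rho)\le\frac12$. Writing $\partial_u$ for the derivative at $p$ along $u\in P$, we claim that
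$$\langle\xi,\partial_uv\rangle=\|u\|^2\qquad\text{and}\qquad\|u\|\ge\tfrac12 .$$
Differentiating $\pi_P(v(p))=p$ gives $\langle u,\partial_uv\rangle=\|u\|^2$. This settles the case $\lambda=0$, where $u=\xi$ is a unit vector. If $\lambda\neq0$, then $\|v\|^2$ attains its maximum $1$ at $p$, so $\langle v,\partial_uv\rangle=0$. Moreover $\|u\|\ge d(\xi,\R v)=\sqrt{1-\langle\xi,v\rangle^2}\ge\frac12$. The claim is proved.

Since $\partial_ux\in T_x$, we obtain
$$0=\langle\xi,\partial_ux\rangle=\langle\xi,\partial_uy\rangle+\langle\xi,v\rangle\,\partial_u\rho+\rho\|u\|^2 .$$
As $\partial_uy\in T_y$, it follows that $\rho\|u\|\le\alpha(y,\rho)\|dy\|+\beta(y,\rho)\|d\rho\|$. We conclude using $\|u\|\ge\frac12$.
\end{proof}

\section{Continuity of local Lipschitz Killing curvatures}

\subsection{Lipschitz Killing curvatures of $\D$-sets}
The local conic structure of $\D$-sets gives $\Lambda_0^{\loc}(A,\cdot)=1$ on $A$, so we keep $1\le k\le n$. Let $m=\mu_k^{-1}\,d\Hm^k(p)\,dP$, a probability measure on the set of discs $D_{P,p}$. For $y\in A$ and $r>0$, put
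$$F(y,r)=\int\chi\bigl(A\cap(y+rD)\bigr)\,dm(D).$$
The substitution $q=\pi_P(y)+rp$ in \eqref{eq_LK} gives
$$\frac{\Lambda_k(A\cap\B(y,r))}{\mu_kr^k}=c(n,k)F(y,r).$$
By uniform finiteness, $\chi(A\cap(y+rD))$ is definable in $(y,r,P,p)$, and its absolute value is bounded by a constant $N$. For fixed $y$ and $D$ it is therefore constant for small $r$. By dominated convergence, $F(y,0):=\lim_{r\to0}F(y,r)$ exists, and
$$\Lambda_k^{\loc}(A,y)=c(n,k)F(y,0).$$

\subsection{Whitney condition (b)}
Let $\Delta(y,r)$ be the set of discs $D$ such that $y+sD$ is tangent to $\Sigma$ for some $s\in(0,r]$.

\begin{pro}\label{pro_key}
If $\D$ is polynomially bounded, there is a constant $C$ such that
$$m(\Delta(y,r))\le C\beta(y,r)\qquad\text{for all } y\in A \text{ and } r>0 .$$
\end{pro}

\begin{proof}
Taking $C\ge2$, we may assume that $\beta(y,r)\le\frac12$. For $t=(y,r,P)$, let $Z_t=\{p\in B_P:D_{P,p}\in\Delta(y,r)\}$. For $p\in Z_t$ choose $\rho_t(p)\in(0,r]$, definably in $(t,p)$, such that $y+\rho_t(p)D_{P,p}$ is tangent to $\Sigma$. Lemma \ref{lem_diff}, with $y$ constant, gives
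$$\rho_t\le2\beta(y,r)\,\|d\rho_t\|\qquad\text{almost everywhere on }Z_t .$$
Identify $P$ with $\R^k$ by an orthonormal basis, which we add to the parameters. Lemma \ref{lem_size}(i) then yields $\Hm^k(Z_t)\le C'\beta(y,r)$, with $C'$ independent of $t$. Integrate over $P$.
\end{proof}

\begin{thm}[Main Theorem; Nguyen--Valette \cite{nv}]\label{thm_main}
Let $A\subset\R^n$ be a closed set definable in a polynomially bounded o-minimal structure, and let $\Sigma$ be a definable Whitney stratification of $A$. Then each function $\Lambda_k^{\loc}(A,\cdot)$ is continuous on every stratum of $\Sigma$.
\end{thm}

\begin{proof}
Let $y\in A$ and $r>0$. If $D\notin\Delta(y,r)$, then $\chi(A\cap(y+sD))$ is independent of $s\in(0,r]$, by Lemma \ref{lem_const}. Hence Proposition \ref{pro_key} gives
\begin{equation}\label{eq_rate}
|F(y,0)-F(y,r)|\le2NC\beta(y,r).
\end{equation}
Now let $z$ be a point of a stratum $Y$, and let $K$ be a compact neighborhood of $z$ in $Y$. If $D\notin\Delta(z,r)$, the same lemma shows that $\chi(A\cap(y+rD))=\chi(A\cap(z+rD))$ for $y$ close enough to $z$. By dominated convergence and Proposition \ref{pro_key},
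$$\limsup_{y\to z}|F(y,r)-F(z,r)|\le2NC\beta(z,r).$$
Combining this with \eqref{eq_rate} at $y$ and at $z$, we get
$$\limsup_{y\to z,\ y\in Y}|F(y,0)-F(z,0)|\le6NC\beta_K(r).$$
By \eqref{eq_b}, the right-hand side tends to $0$ with $r$.
\end{proof}

\begin{rem}
Lemmas \ref{lem_const} and \ref{lem_diff} hold in every o-minimal structure, whereas Lemma \ref{lem_size}(i) fails for the family $f_t(p)=e^{tp}$. That lemma is thus the one step which breaks down for the counterexample of \cite{tv}.
\end{rem}

\subsection{Kuo-Verdier condition (w)}\label{sec_w}
We now fix the radius and move $y$. In the next proposition $\D$ is any o-minimal structure, and $\Sigma$ is still only assumed to be a Whitney stratification.

\begin{pro}\label{pro_w}
Every point $z$ of a stratum $Y$ has a compact definable neighborhood $K$ in $Y$ for which there are $C,r_0>0$ such that
$$|F(y,r)-F(y',r)|\le C\,\frac{\alpha_K(r)}{r}\,\|y-y'\|\qquad\text{for all } y,y'\in K,\ 0<r\le r_0 .$$
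\end{pro}

\begin{proof}
Near $z$, the orthogonal projection $Y\to T_z$ has a definable $C^1$ inverse $\varphi$. Let $V$ be a closed ball in $T_z$, centered at the image of $z$, on which $\|d\varphi\|\le2$. Put $K=\varphi(V)$, and take $r_0$ with $\beta_K(r_0)\le\frac12$. Two points $y=\varphi(a)$ and $y'=\varphi(a')$ of $K$ are joined in $K$ by the path $\gamma(s)=\varphi(a+s(a'-a))$, $s\in[0,1]$, whose speed is at most $2\|y-y'\|$.

For $t=(y,y',r,P)$, let $Z_t$ be the set of $p\in B_P$ such that $\gamma(s)+rD_{P,p}$ is tangent to $\Sigma$ for some $s\in[0,1]$. Choose such an $s=\sigma_t(p)$ definably in $(t,p)$. Lemma \ref{lem_diff}, applied to the map $\gamma\circ\sigma_t$ and the constant radius $r$, gives
$$r\le4\alpha_K(r)\,\|y-y'\|\,\|d\sigma_t\|\qquad\text{almost everywhere on }Z_t .$$
Identify $P$ with $\R^k$ as before. By Lemma \ref{lem_size}(ii), $\Hm^k(Z_t)\le C'\alpha_K(r)\|y-y'\|/r$, with $C'$ independent of $t$. For $p\in B_P\setminus Z_t$, Lemma \ref{lem_const} shows that $\chi(A\cap(\gamma(s)+rD_{P,p}))$ is independent of $s$. For $p\in Z_t$, its values at $s=0$ and $s=1$ differ by at most $2N$. Integrate over $p$ and $P$.
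\end{proof}

\begin{thm}[Nguyen--Valette \cite{nv}]
In any o-minimal structure, if $\Sigma$ is (w)-regular, then each function $\Lambda_k^{\loc}(A,\cdot)$ is locally Lipschitz on every stratum.
\end{thm}

\begin{proof}
Since (w) implies (b), Proposition \ref{pro_w} applies. By \eqref{eq_w}, $\alpha_K(r)/r$ is bounded. Let $r\to0$.
\end{proof}

Together, the two estimates sharpen the main theorem.

\begin{cor}
Under the hypotheses of Theorem \ref{thm_main}, each function $\Lambda_k^{\loc}(A,\cdot)$ is locally H\"older on every stratum.
\end{cor}

\begin{proof}
Take $K$ as in Proposition \ref{pro_w}. The definable function $\beta_K$ tends to $0$ at $0$, so near $0$ it either vanishes or is continuous and strictly increasing. In the second case, polynomial boundedness bounds its inverse from below by a power. In both cases $\beta_K(r)\le r^\theta$ for some $\theta>0$ and all small $r$. Since $\alpha_K\le1$, estimate \eqref{eq_rate} and Proposition \ref{pro_w} give
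$$|F(y,0)-F(y',0)|\le C\bigl(r^\theta+\|y-y'\|/r\bigr)$$
for $y,y'\in K$ and small $r$, with a new constant $C$. For nearby points $y\ne y'$, take $r=\|y-y'\|^{1/(1+\theta)}$.
\end{proof}

\end{document}
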